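\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Exact retention capacity of logarithmically correlated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve the water retention model on Fourier-filtered Gaussian landscapes when the Hurst exponent $H$ tends to zero and the lattice size to infinity, in any order.
The retention per site tends to $\min(p,1-p)$ for two levels with a fraction $p$ of low sites, to $\lfloor n^2/4\rfloor/n$ for $n$ levels, and to $1/4$ for continuous heights, independently of the short-distance form of the filter.
The last value exceeds the $0.182$ measured for uncorrelated heights, so long-range correlations can increase the retention.
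We also prove that the percolation threshold tends to $1/2$ as $H\uparrow0$, and that at $H=0$ the logarithm of the lake volume obeys an arcsine law.
\end{abstract}
\maketitle

\section{Introduction}
Pour water onto a square array of columns of unequal height until every hollow overflows.
The volume that stays behind is the retention capacity, studied for independent heights in Refs.~\cite{Knecht,Baek}.
Schrenk, Ara\'ujo, Ziff, and Herrmann \cite{Schrenk} simulated the model on correlated landscapes with Hurst exponent $H$.
They concluded that long-range correlations reduce the retention, and related the lake volumes for $H\ge0$ to the exponent $2-H/2$ of Refs.~\cite{Kondev,Olami}.
To our knowledge, no exact retention function has been obtained for these landscapes.

The closest earlier results concern percolation of the Gaussian free field, which has $H=0$.
Using a loop model, Cao and Santachiara \cite{Cao} argued that a site is connected to the boundary when a random walk indexed by length scales stays below the flooding level.
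They obtained an error function for the order parameter, and expected the critical behavior not to depend on the regularization.
On the metric graph with zero boundary values the corresponding formula is exact \cite{Lupu,Ding}, and there are related estimates for the discrete free field \cite{Bi}.
Those proofs use the nearest-neighbor Markov property, which fails for $H\ne0$ and for the usual Fourier filter even at $H=0$.
Simulations indicate that the square-lattice threshold approaches $1/2$ as $H\uparrow0$ \cite{Prakash,Schrenk13}.

Here we prove the random walk description without any Markov property, for a class of filters and uniformly on both sides of $H=0$.
It yields the retention for every number of levels, and shows that the conclusion of Ref.~\cite{Schrenk} does not hold in general.

We use superconcentration of crossing heights \cite{Chatterjee,MRV}, a general Russo--Seymour--Welsh theorem \cite{KST}, and sprinkled decoupling \cite{Muirhead}.
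The main obstacle is that site percolation on the square lattice is not self-dual, while the steepest steps of the landscape are comparable to its standard deviation.
We overcome it by flattening the landscape around steep passes.

Section~\ref{sec:model} defines the model and Sec.~\ref{sec:results} states the results.
The water level is determined in Sec.~\ref{sec:level}, and the results are derived from it in Sec.~\ref{sec:proofs}.
Section~\ref{sec:final} concludes.
Two crossing estimates are proved in the appendices.

\section{Water retention model}\label{sec:model}
Let $h$ be a height function on an $L\times L$ square with open boundaries.
Unless stated otherwise, paths use nearest-neighbor steps, and the \emph{height} of a path is the maximum of $h$ on it.
The water level $W(x)$ is the least height of a path from $x$ to the boundary.
The retained volume is $\sum_x[W(x)-h(x)]$.

As in Ref.~\cite{Schrenk}, we discretize by rank.
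Let $V_n$ be the retained volume when the sites are divided, in increasing order of height, into $n$ equal groups with heights $0,\dots,n-1$, where $n$ divides $L^2$.
Let $V_2(p)$ be the volume when the lowest $\lfloor pL^2\rfloor$ sites get height $0$ and the others height $1$.
Their means are the retentions $R_n^{(L)}$ and $R_2^{(L)}(p)$.

For integer heights, $W-h=\sum_{i\ge1}\mathbf 1\{h<i\le W\}$.
Applying a nondecreasing function to $h$ applies the same function to $W$, so the $i$th term is the depth of water on the landscape $\mathbf 1\{h\ge i\}$.
Hence
\begin{equation}\label{decomp}
V_n=\sum_{i=1}^{n-1}V_2(i/n)
\end{equation}
for every sample.
This layering idea is due to Knecht \emph{et al.}~\cite{Knecht}.
It uses no independence, which settles the validity of Eq.~\eqref{decomp} for correlated heights, left open in Ref.~\cite{Schrenk}.

Our landscapes are centered periodic Gaussian fields with power spectrum
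\begin{equation}\label{spec}
S(k)=A(k)\,\omega(k)^{-1-H},\qquad \omega(k)=4-2\cos k_1-2\cos k_2,\qquad k\ne0 .
\end{equation}
The factor $A$ is positive, has the symmetries of the square, and satisfies $A(0)=1$.
It may depend on $H$.
We assume that the Fourier coefficients $a_z$ of both $A$ and $1/A$ obey
\begin{equation}\label{A}
\sum_{z\in\mathbb Z^2}|a_z|(1+|z|)^{1/5}\le C_0 .
\end{equation}
This includes $A=1$.
It also includes the usual filter $S=(k_1^2+k_2^2)^{-1-H}$.
In that case $A^{\pm1}$ are continuous and periodic, with bounded second derivatives inside the Brillouin zone.
They are therefore bounded in the Sobolev space of order $5/4$, and Eq.~\eqref{A} follows from the Cauchy--Schwarz inequality.

Below, $|x|$ is the maximum norm on the torus, and $C,c>0$ are constants depending only on $C_0$.

\section{Impact of correlations}\label{sec:results}
The number of length scales that contribute appreciably to the heights is of order
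\[
\nu=\bigl(|H|+1/\ln L\bigr)^{-1}.
\]
It diverges exactly when $H\to0$ and $L\to\infty$.
We assume throughout that $\nu$ exceeds a large constant; in particular $|H|\le1/8$.

\begin{theorem}\label{t1}
For the landscapes of Eq.~\eqref{spec},
\[
\E\sup_{0\le p\le1}\left|\frac{V_2(p)}{L^2}-\min(p,1-p)\right|\le C\nu^{-c},
\qquad
\E\left|\frac{V_n}{L^2}-\frac{\lfloor n^2/4\rfloor}{n}\right|\le Cn\nu^{-c}.
\]
In particular, for continuous ranked heights in $[0,1]$ (that is, $n=L^2$ and heights divided by $n$), the retention per site tends to $1/4$.
\end{theorem}

For independent heights, the two-level retention per site tends to $p-P_\infty(p)$, where $P_\infty$ is the density of the infinite cluster \cite{Knecht}.
By the Peierls argument this is $O((1-p)^4)$ as $p\to1$.
For $p$ near $1$, Theorem~\ref{t1} therefore proves that correlations strictly increase the retention.
For continuous heights, $1/4$ is about $37\%$ above the numerical value $0.1820\pm0.0002$ for independent heights \cite{Knecht,Schrenk}.

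The retention curves plotted against $H$ in Ref.~\cite{Schrenk} have $n=2$.
In that case both limits equal $1/2$, so a deficit at $H=0$ is a finite-size effect.
Note also that the limits $\frac12,\frac23,1,\frac65,\frac32,\dots$ increase with $n$.
The inversions $R_n^{(L)}>R_{n+1}^{(L)}$ found for independent heights \cite{Knecht} thus disappear as $\nu\to\infty$.

\begin{theorem}\label{t2}
For small $H<0$, consider the field on $\mathbb Z^2$ with spectrum \eqref{spec}, and occupy the sites below its $p$-quantile.
The percolation threshold and the infinite-cluster density satisfy
\[
\left|p_c-\tfrac12\right|+\sup_p\bigl|P_\infty(p)-\max(2p-1,0)\bigr|\le C|H|^c .
\]
\end{theorem}

\begin{theorem}\label{t3}
Let $H=0$, $n=2$, and $0<a<1$.
As $L\to\infty$, the expected fraction of sites that lie in lakes of volume at most $L^{2a}$ tends to $\pi^{-1}\arcsin\sqrt a$.
\end{theorem}

Theorem~\ref{t3} is the integrated form of a number of lakes of volume $s$ per site equal to
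$\bigl[2\pi s^2\sqrt{\ln s\,\ln(L^2/s)}\,\bigr]^{-1}$.
In this sense it gives the amplitude and the logarithmic correction of the power law $s^{-2}$ at $H=0$.

\section{Water level}\label{sec:level}
We use the following Gaussian facts \cite{Chatterjee}.
Let $Z'$ be an independent copy of a centered Gaussian vector $Z$, and put $Z^\tau=\tau Z+\sqrt{1-\tau^2}\,Z'$.
For functions $F,G$ with polynomially bounded weak gradients,
\begin{equation}\label{cov}
\Cov(F(Z),G(Z))=\int_0^1d\tau\sum_{x,y}\Cov(Z_x,Z_y)\,\E[\partial_xF(Z)\,\partial_yG(Z^\tau)] .
\end{equation}
If $F$ and $G$ depend on the coordinates in $I$ and $I'$, with Lipschitz constants $\beta$ and $\beta'$ in the maximum norm, this gives
\begin{equation}\label{lip}
|\Cov(F,G)|\le\beta\beta'\max_{x\in I,\,y\in I'}|\Cov(Z_x,Z_y)| .
\end{equation}
Hypercontractivity gives, for $0\le F\le1$,
\begin{equation}\label{hyp}
\E[F(Z)F(Z^\tau)]\le(\E F)^{2/(1+\tau)} .
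\end{equation}
Maxima of Gaussian fields are bounded by the Dudley and Borell--TIS inequalities \cite{Adler}.

\emph{Layers.}
Put $\ell_j=3^j$, and let $J$ be the largest integer with $\ell_J\le L/100$.
Splitting the integral
\[
S(k)=\frac{A(k)}{\Gamma(1+H)}\int_0^\infty t^He^{-t\omega(k)}\,dt
\]
at $t=\ell_0^2,\dots,\ell_J^2$ writes the landscape as a sum of independent stationary layers $\phi_0,\dots,\phi_{J+1}$.
We include the mode $k=0$ in all layers but the last, and divide all heights by $\max(1,\ell_J^H)$.
Neither step changes the ranks.
We call the resulting field $h$, extend it periodically, and write $h_{\le j}$ and $h_{>j}$ for its partial sums.

Set $w_j=\ell_j^{2H}/\max(1,\ell_J^{2H})\le2$.
The covariance $\kappa_j$ of $\phi_j$ satisfies
\begin{gather}
|\kappa_j(x)|\le Cw_j(1+|x|/\ell_j)^{-1/5},\qquad
\E[\phi_j(x)-\phi_j(y)]^2\le Cw_j|x-y|^2/\ell_j^2,\label{k1}\\
\kappa_j(0)\ge cw_j,\qquad \kappa_j(x)\ge-C\ell_j^{-1/5}\qquad(j\le J).\label{k2}
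\end{gather}
The increment bound, the lower bound on $\kappa_j(0)$, and the bounds for the last layer follow by summing the spectrum, since $c\le A\le C$.
For $A=1$ and $j\le J$, the standard heat kernel bounds give $0\le\kappa_j(x)\le Cw_je^{-c|x|/\ell_j}$, with Lipschitz constant $Cw_j/\ell_j$.
Convolving with the coefficients of $A$, which sum to one and obey Eq.~\eqref{A}, gives the remaining bounds.
In particular $\sigma^2:=\operatorname{Var}h(x)$ and $\sum_jw_j$ are both of order $\nu$.

Fix a small constant $0<\alpha\le1/100$, chosen in Appendix~\ref{app:B}, and put
\[
\lambda=\nu^{1/2-\alpha},\qquad N=\lceil\nu\ln^2\nu\rceil .
\]
Define the \emph{window} of scales to be $[0,J]$ if $J\le N$.
If $J>N$, then $|H|\ge1/(2\nu)$, and the window is $[0,N]$ for $H<0$ and $[J-N,J]$ for $H>0$.
In these two cases the weights $w_j$ with $j\ge N$, respectively $j\le J-N$, sum to at most $e^{-c\ln^2\nu}$.

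A \emph{$j$-rectangle} is a translate or rotation of $[0,3\ell_j]\times[0,\ell_j]$.
Its \emph{crossing height} is the least height of a path inside it that joins its short sides.
Appendix~\ref{app:A} proves the following estimate.

\begin{lemma}\label{l1}
For $j$ in the window, the crossing height of a $j$-rectangle in the field $h_{\le j}$ exceeds $7\lambda$ with probability at most $C\lambda^{-4}\ln^2\nu$.
\end{lemma}

For a site $x$, put $X_j=h_{>j}(x)$, so that $X_{-1}=h(x)$, and let
\[
M(x)=\max_{-1\le j\le J}X_j .
\]
As $j$ decreases, $X_j$ is a random walk with independent Gaussian steps of bounded variance.

\begin{lemma}\label{l2}
If $x$ is at distance at least $L/\nu$ from the boundary, then
$\P(|W(x)-M(x)|>10\lambda)\le C\nu^{-1/2}$.
\end{lemma}

\emph{Proof.}
By Eq.~\eqref{k1}, $\E[h_{>j}(y)-h_{>j}(y')]^2\le C|y-y'|^2/\ell_j^2$.
Hence $|h_{>j}-X_j|\le\lambda$ within distance $10^3\ell_j$ of $x$, except with probability $Ce^{-c\lambda^2}$.
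Choose a bounded number of $j$-rectangles in this range for each $j$ in the window.
Apply Lemma~\ref{l1} to $h$ and to $-h$.
Since $N\lambda^{-4}\ln^2\nu\le C\nu^{-1/2}$, with probability $1-C\nu^{-1/2}$ every chosen rectangle has
\begin{equation}\label{two}
\text{a crossing on which }h\le X_j+8\lambda\quad\text{and a crossing on which }h\ge X_j-8\lambda .
\end{equation}
All further exceptional events in this proof also have probability $O(\nu^{-1/2})$.

\emph{Lower bound.}
For $j\ge1$, four $j$-rectangles form a square ring of outer side $3\ell_j$ around $x$.
The ring lies inside the lattice if $j\le J-C\ln\nu$.
Its high crossings contain a circuit around $x$, so $W(x)\ge X_j-8\lambda$ for these $j$ in the window.
Every other $X_j$ is separated from one of these by steps of total variance at most $C\ln\nu$.
L\'evy's maximal inequality gives $W(x)\ge M(x)-9\lambda$.

\emph{Upper bound.}
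Take the rectangles $x+[0,3\ell_j]\times[0,\ell_j]$ for even $j$ and $x+[0,\ell_j]\times[0,3\ell_j]$ for odd $j$.
Crossings of consecutive rectangles intersect.
A bounded number of further $J$-rectangles leads to the boundary.

Let $i$ be the lowest scale in the window.
If $i=0$, then $h_{\le i}$ has bounded variance.
Otherwise, within distance $3\ell_i$ of $x$,
\[
\E\max|h_{\le i}|\le C\sum_{l\le i}\sqrt{w_l(1+i-l)}\le e^{-c\ln^2\nu}.
\]
In both cases $x$ can be joined to the first crossing below height $X_i+2\lambda$.
If the window contains $J$, Eq.~\eqref{two} now gives $W(x)\le M(x)+8\lambda$.

It remains to treat the scales $j\ge N$ when $H<0$.
Put $t_N=8\lambda$ and $t_{j+1}=t_j+w_j^{1/4}$, so that $t_j\le8\lambda+1$.
Let $p_j$ be the probability that a $j$-rectangle has crossing height above $t_j$ in the full field $h$.
The field $h_{>N}$ is negligible on an $N$-rectangle, so Lemma~\ref{l1} gives $p_N\le C\lambda^{-4}\ln^2\nu$.

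A $(j+1)$-rectangle contains two strips of size $9\ell_j\times\ell_j$ at distance $\ell_j$.
Their crossing heights $Y_1,Y_2$ satisfy $\P(Y_i>t_j)\le7p_j$, because a strip can be crossed using four horizontal and three vertical $j$-rectangles.
By Eq.~\eqref{k1}, covariances between the strips are at most $C\nu w_j$ in absolute value.
Let $\theta$ increase linearly from $0$ at $t_j$ to $1$ at $t_{j+1}$, and be constant elsewhere.
As in Ref.~\cite{Muirhead}, Eq.~\eqref{lip} gives
\[
p_{j+1}\le\E[\theta(Y_1)\theta(Y_2)]\le49p_j^2+C\nu w_j^{1/2}.
\]
By induction $p_j\le1/98$, and therefore
\begin{equation}\label{sum}
\sum_{j\ge N}p_j\le2p_N+C\nu\sum_{j\ge N}w_j^{1/2}\le C\nu^{-1/2}.
\end{equation}
The chain of crossings thus continues to the boundary below height $8\lambda+1$.
Since $M(x)\ge X_N\ge-1$ outside a negligible event, $W(x)\le M(x)+10\lambda$. \hfill$\square$

\section{Retention, threshold, and lake volumes}\label{sec:proofs}
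\emph{Proof of Theorem~\ref{t1}.}
We can write $X_j=\sigma B(u_j)$, where $B$ is a standard Brownian motion and $u_j=\operatorname{Var}X_j/\sigma^2$.
These times have mesh at most $C/\nu$ in $[0,1]$.
Hence $M/\sigma$ is within $\nu^{-1/4}$ of $\max_{[0,1]}B$, except with probability $C/\nu$.
By the reflection principle this maximum has distribution function $\Psi(y)=\max(2\Phi(y)-1,0)$, where $\Phi$ is the standard normal distribution function.

Let $\theta$ have Lipschitz constant $\nu^\alpha$.
By Eq.~\eqref{lip},
\[
\bigl|\Cov\bigl(\theta(M(x)/\sigma),\theta(M(y)/\sigma)\bigr)\bigr|\le\nu^{2\alpha}\sigma^{-2}\sum_j|\kappa_j(x-y)| .
\]
By Eq.~\eqref{k1}, the last sum has average at most $C\sum_j(\ell_j/L)^{1/5}\le C$ over $x$ and $y$.
The spatial average of $\theta(M/\sigma)$ therefore has standard deviation at most $C\nu^{\alpha-1/2}$.
The same holds with $h$ in place of $M$.

Let $F_h(y)$ and $F_W(y)$ be the fractions of sites with $h\le\sigma y$ and $W\le\sigma y$.
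Bound the indicator functions above and below by ramps of width $\nu^{-\alpha}$.
Lemma~\ref{l2} applies to all but a fraction $C/\nu$ of the sites, and $\lambda/\sigma\le C\nu^{-\alpha}$.
Thus, for each $y$,
\[
\E|F_h(y)-\Phi(y)|+\E|F_W(y)-\Psi(y)|\le C\nu^{-\alpha}.
\]
Using monotonicity and $\lceil\nu^{\alpha/2}\rceil$ equally spaced quantiles of $\Phi$, we obtain
\begin{equation}\label{emp}
\E\sup_y|F_h-\Phi|+\E\sup_y|F_W-\Psi|\le C\nu^{-\alpha/2}.
\end{equation}

Choose $y$ with $F_h(y)=\lfloor pL^2\rfloor/L^2$.
A site of the two-level landscape holds water exactly when $h\le\sigma y<W$.
Therefore $V_2(p)/L^2=F_h(y)-F_W(y)$.
By Eq.~\eqref{emp} this equals $p-\max(2p-1,0)=\min(p,1-p)$, with the stated error uniformly in $p$.
The second assertion follows from Eq.~\eqref{decomp} and $\sum_{i=1}^{n-1}\min(i,n-i)=\lfloor n^2/4\rfloor$. \hfill$\square$

\emph{Proof of Theorem~\ref{t2}.}
Fix $H<0$ and let $L\to\infty$.
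Then $\nu\to1/|H|$, and the finite-dimensional laws of the layers and of $h$ converge to those on $\mathbb Z^2$.
The estimates for individual rectangles are uniform in $L$, so Eqs.~\eqref{two} and \eqref{sum} persist.
Lemma~\ref{l2} then holds with paths to infinity, which gives $\sup_p|P_\infty(p)-\max(2p-1,0)|\le C|H|^\alpha$.

By Eq.~\eqref{sum}, with positive probability the chain starting at scale $N$ gives an infinite path below $8\lambda+1$.
Applied to $-h$, the same equation and the Borel--Cantelli lemma give arbitrarily large circuits above $-(8\lambda+1)$, almost surely.
Hence $|p_c-\frac12|\le C\lambda/\sigma\le C|H|^\alpha$. \hfill$\square$

\emph{Proof of Theorem~\ref{t3}.}
For $H=0$, the local central limit theorem gives $\kappa_j(0)\to(\ln9)/4\pi$ as $j,J-j\to\infty$.
Thus $u_j=1-j/J+o(1)$, uniformly in $j$.
By Eq.~\eqref{emp}, the median height is $o(\sigma)$ in probability.
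Fix $\delta>0$, let $i=\lfloor aJ-\ln J\rfloor$ and $j=\lceil aJ+\ln J\rceil$, and take $x$ as in Lemma~\ref{l2}.
The following two implications hold outside an event of vanishing probability.

If $h(x)<-\delta\sigma$ and $\max_{1\le l\le i}X_l>\delta\sigma$, then Eq.~\eqref{two} gives a high circuit around $x$.
The site lies in a lake of volume at most $C\ell_i^2\le L^{2a}$.

If $\max_{-1\le l\le j+3}X_l<-\delta\sigma$, tile the lattice by cells of side $\ell_j$, and fix a ring of $(j+1)$-rectangles around each cell.
The ring around the cell of $x$ contains a low circuit, and the low chain from $x$ passes through this ring.
All sites of one cell with these two properties belong to the same cluster.
Those whose cluster has volume at most $L^{2a}$ therefore make up a fraction at most $L^{2a}/\ell_j^2\to0$ of the cell.

Let $L\to\infty$ and then $\delta\to0$.
These two cases and the case $h(x)>\delta\sigma$ exhaust the probability.
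The required fraction therefore tends to
\[
\P\Bigl(B(1)<0<\max_{[1-a,1]}B\Bigr)=\tfrac12\,\P\bigl(B\text{ has a zero in }[1-a,1]\bigr)=\pi^{-1}\arcsin\sqrt a,
\]
by L\'evy's arcsine law. \hfill$\square$

\section{Final remarks}\label{sec:final}
Near $H=0$, the height of a typical site and the water level above it behave as the endpoint and the maximum of one Brownian motion.
This determines the retention exactly.
Correlations create basins on all scales, and these hold water at densities where an uncorrelated landscape drains almost completely.

The error exponent $c$ is small and is not optimized, and $\nu\le\ln L$, so the bounds are not informative at simulated sizes.
The comparison of $1/4$ with the uncorrelated value relies on the published numerical estimate; the two-level comparison near $p=1$ does not.
We have not determined the retention for $H$ far from zero, and it remains open whether $1/4$ is its maximum over $H$.

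\appendix
\section{Crossing heights of rectangles}\label{app:A}
We prove Lemma~\ref{l1}.
For $j\le\nu^{1/4}$, a union bound shows that $h_{\le j}\le\lambda$ on the whole rectangle, except with probability $C9^je^{-c\lambda^2/(j+1)}$.
Assume from now on that $j\ge\nu^{1/4}$, and write $\ell=\ell_j$ and $b=\lfloor\ell/10\rfloor$.
Let $T(D)$ be the left-right crossing height of a rectangle $D$ in the field $h_{\le j}$.

For a square of side $2b$, denote this height by $T_4$, and by $T_8$ if diagonal steps are also allowed.
Appendix~\ref{app:B} proves the following.

\begin{lemma}\label{l3}
For $j\ge\nu^{1/4}$ in the window, $\E(T_4-T_8)\le\lambda+1$.
\end{lemma}

\emph{A crossing with positive probability.}
By planar duality and symmetry, $T_4$ has the law of $-T_8$.
Since $T_8\le T_4$, we have $\P(T_8\le0)\ge\P(T_8\ge0)$, so $\P(T_8\le0)\ge1/2$.
Lemma~\ref{l3} and Markov's inequality give $\P(T_4\le4\lambda+4)\ge1/4$.

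By Eq.~\eqref{k2}, adding to $h_{\le j}$ an independent Gaussian constant $\zeta$ of variance $C$ makes all covariances nonnegative.
The field is then positively associated \cite{Pitt}.
Declare a bond open if $h_{\le j}+\zeta\le4\lambda+4$ at both ends.
The square is crossed with probability at least $1/8$.

Theorem~1 of Ref.~\cite{KST} applies to every positively associated bond percolation on $\mathbb Z^2$ that is invariant under the lattice symmetries.
For each aspect ratio, it bounds the probability of a long crossing from below by a universal increasing homeomorphism of $[0,1]$, evaluated at the probability of a short crossing.
With aspect ratio $20$, and since $|\zeta|\le\lambda/2$ with probability tending to one, it gives
\begin{equation}\label{rsw}
\P(T(D_1)\le5\lambda)\ge c,\qquad D_1=[-2b,3\ell+2b]\times[2b,4b].
\end{equation}

\emph{Concentration.}
Let $D=[0,3\ell]\times[0,\ell]$ and $D_0=[-2b,3\ell]\times[0,4b]$.
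Let $F$ be the average of $T(D_0+z)$ over $z\in\{0,\dots,2b\}^2$.
By inclusion of crossings,
\begin{equation}\label{sand}
T(D)\le F\le T(D_1).
\end{equation}
The gradient of a crossing height is almost surely the indicator of one site.
Thus $\pi=\nabla F$ is a probability vector, and stationarity gives $\E\pi(x)\le(2b+1)^{-2}$.
Let $\pi^\tau$ be the same vector for the correlated copy in Eq.~\eqref{cov}, and put
\[
O_i(\tau)=\sum_{|x-y|\le\ell_i}\pi(x)\pi^\tau(y)\le1 .
\]
Tile the plane by cells of side $\ell_i$, and let $U$ range over all blocks of $3\times3$ cells.
Then $\E\pi(U)\le C9^{i-j}$ and $\sum_U\pi(U)=9$.
By Eq.~\eqref{hyp},
\[
\E O_i(\tau)^2\le\E O_i(\tau)\le\sum_U[\E\pi(U)]^{2/(1+\tau)}\le C\,3^{-(j-i)(1-\tau)} .
\]
By Eq.~\eqref{k1}, the covariance of $h_{\le j}$ is at most $C+C\sum_{i\le j}w_i\mathbf 1\{|x-y|\le\ell_i\}$ in absolute value.
Apply Eq.~\eqref{cov} to $\bar F^3$ and $\bar F$, where $\bar F=F-\E F$.
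The Cauchy--Schwarz inequality gives
\[
\|\bar F\|_4^2\le C+C\sum_{i\le j}w_i\int_0^1\|O_i(\tau)\|_2\,d\tau
\le C+C\sum_{i\le j}\frac{w_i}{1+j-i}\le C\ln\nu .
\]
The last step uses $w_i\le2$ and $\sum_iw_i\le C\nu$.
Together with Eqs.~\eqref{rsw} and \eqref{sand}, this gives $\E F\le5\lambda+C\sqrt{\ln\nu}\le6\lambda$.
Hence $\P(T(D)>7\lambda)\le\P(\bar F>\lambda)\le C\lambda^{-4}\ln^2\nu$. \hfill$\square$

\section{Diagonal steps}\label{app:B}
We prove Lemma~\ref{l3}.
The argument combines a local modification in the spirit of Aizenman and Grimmett \cite{AG} with Widman's hole-filling idea \cite{Widman}.

Always $T_4-T_8\le\max|\nabla h_{\le j}|$.
If $H>0$ and $J>N$, Eq.~\eqref{k1} bounds the mean of this maximum by $C\sqrt J\,\ell_J^{-H}\le1$.
In all other cases $j\le N$, which we now assume.
It suffices to treat the field $g=\max(1,\ell_J^H)\,h_{\le j}$, without the normalization.

\emph{1. Interpolation.}
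Call each face of the square \emph{charged} with probability $q$, independently, and \emph{free} otherwise.
In a face with cyclically labeled corners $x_1,\dots,x_4$, give the diagonal step $x_1x_3$ the height $\max\{g(x_1),g(x_3)\}$ if the face is free.
If it is charged, give the step the height
\[
\max\bigl\{g(x_1),\,g(x_3),\,\min\{g(x_2),g(x_4)\}-\lambda\bigr\}.
\]
Let $T$ be the resulting crossing height.
For $q=0$ it equals $T_8$.
For $q=1$ it is at least $T_4-\lambda$, since each diagonal can be replaced by two steps through the lower of the other corners.
It therefore suffices to prove
\begin{equation}\label{goal}
\frac{d}{dq}\E T=\sum_f\E(T_f^+-T_f^-)\le1,
\end{equation}
where $T_f^+$ and $T_f^-$ are the values of $T$ with the face $f$ charged and free.
Fix the states of all faces, fix $f$, and drop the subscript.

Suppose $T^-<T^+$.
An optimal path for $T^-$ then uses a diagonal of $f$, say $x_1x_3$, and
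\begin{equation}\label{steep}
\max\{g(x_1),g(x_3)\}\le T^-<T^+\le\min\{g(x_2),g(x_4)\}-\lambda .
\end{equation}
Let $B_r$ be the box of radius $r$ around the lower left corner of $f$.
Let $\mathcal E(r)$ be the sum of $(\nabla g)^2$ over its edges.
By Eq.~\eqref{steep},
\begin{equation}\label{big}
\mathcal E(r)\ge4(T^+-T^-+\lambda)^2\qquad(r\ge1).
\end{equation}

For $2\le m\le\nu^{1/4}$, the cycle $\partial B_m$ contains a site with $g\le T^-$, because the optimal path meets it.
It also contains a site with $g>T^-$.
Indeed, its part inside the square is connected, and touches any side of the square that $B_m$ touches.
If that part lay below $T^-$, it would provide a crossing that avoids $f$.
Consequently, summing gradients along the $8m$ edges of the cycle,
\begin{equation}\label{poin}
\sum_{\partial B_m}(g-T^-)^2\le64m^2\sum_{\text{edges of }\partial B_m}(\nabla g)^2 .
\end{equation}

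\emph{2. The Gaussian weight.}
The density of $g$ on the torus is proportional to $e^{-\mathcal H(g)}$, where $\mathcal H(g)=\frac12\langle g,Qg\rangle$.
The operator $Q$ has symbol
\[
Q=\frac{\omega^{1+H}}{A\,\gamma(\ell_j^2\omega)},\qquad \gamma(y)=\frac1{\Gamma(1+H)}\int_0^yt^He^{-t}\,dt,
\]
extended by continuity to $k=0$.
Put $\rho=\lceil\nu^{1/8}\rceil$, and let $a_\rho$ be the Fourier series of $1/A$ truncated to $|z|\le\rho$.
Then $|a_\rho-1/A|\le C\nu^{-1/40}$ and $c\le a_\rho\le C$.
Write $Q=Q_0+Q'$ with $Q_0=\omega a_\rho$.
The remainder is
\[
Q'=\Bigl(Q-\frac{\omega^{1+H}}A\Bigr)+\frac{\omega^{1+H}-\omega}A+\omega\Bigl(\frac1A-a_\rho\Bigr).
\]
The first term lies between $0$ and $\min(Q,C\ell_j^{-2-2H})$.
The second is at most $C|H|\omega^{3/4}$ in absolute value.
Using $Q\ge c\omega^{1+H}$ and $\omega^{1-H}\le\omega+C|H|$, we find
\[
|Q'|+Q'^2/Q\le C(\nu^{-1/40}\omega+\nu^{-1}).
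\]
For $v$ supported in $B_*=B_{\nu^{1/4}}$, the Poincar\'e inequality gives $\|v\|^2\le C\nu^{1/2}\|\nabla v\|^2$.
Therefore
\begin{equation}\label{rem}
|\langle v,Q'v\rangle|+\operatorname{Var}\langle v,Q'g\rangle\le C\nu^{-1/40}\|\nabla v\|^2 .
\end{equation}

Call $f$ \emph{regular} if the following three conditions hold:
\begin{enumerate}
\item[(i)] $\mathcal E(\nu^{1/4})\le CN$;
\item[(ii)] $|\langle v,Q'g\rangle|\le C\sqrt N\,\nu^{-1/80}\|\nabla v\|$ for all $v$ supported in $B_*$;
\item[(iii)] $|g|\le e^{\sqrt\nu}$ at the corners of $f$.
\end{enumerate}
For large $C$, each fails with probability at most $e^{-10N}$.
For (i), note that $\omega/Q\le C(1+|H|\omega^{-1/4})$ for $k\ne0$.
The second term contributes $O(|H|)$ to each covariance, and $B_*$ has $O(\sqrt\nu)$ edges.
The covariance matrix of $\nabla g$ on $B_*$ thus has bounded norm, and a chi-square tail bound with $O(\sqrt\nu)$ degrees of freedom applies.
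The same tail bound and Eq.~\eqref{rem} give (ii).
Condition (iii) follows from $\operatorname{Var}g(x)\le e^{C\ln^2\nu}$.

There are at most $9^N$ faces, and $T^+-T^-$ is bounded by a gradient of $g$ on $f$.
By the Cauchy--Schwarz inequality, irregular faces contribute at most $C9^Ne^{-5N}$ to Eq.~\eqref{goal}.
From now on $f$ is regular and $T^-<T^+$.

\emph{3. Choice of a radius.}
Let $K$ be a large integer, fixed in step 4 independently of $\alpha$.
Among the radii $r=\rho(2K)^i$ with $2Kr\le\nu^{1/4}$, there is one with
\begin{equation}\label{hole}
\mathcal E(2Kr)\le(1+K^{-3})\,\mathcal E(r).
\end{equation}
Otherwise Eq.~\eqref{big} would give $\mathcal E(\nu^{1/4})\ge\nu^{\beta}\lambda^2$ for some $\beta=\beta(K)>0$.
This contradicts (i) once we choose $\alpha=\min(\beta/3,1/100)$.
Let $r$ be the smallest such radius.

Put $\varepsilon=1/\nu$, and measure $|y|$ from the center of $B_r$.
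Let $\chi(y)$ equal $1-\varepsilon$ on $B_r$, equal $(1-\varepsilon)\ln(Kr/|y|)/\ln K$ for $r\le|y|\le Kr$, and vanish elsewhere.
Then $|\nabla\chi|\le C/r$ and $\|\nabla\chi\|^2\le C/\ln K$.
Define the flattened landscapes
\[
g^z=(1-\chi)g+\chi z,\qquad z_-:=T^--1\le z\le z_+:=T^++\lambda+1 .
\]

\emph{4. Flattening increases the density.}
Put $v=g-g^z=\chi(g-z)$.
Then $\|\nabla v\|^2\ge(1-\varepsilon)^2\mathcal E(r)\ge\lambda^2$.
On an edge $xy$, with $y$ the endpoint farther from the center,
\[
\nabla g^z=(1-\chi(x))\nabla g-[g(y)-T^-]\nabla\chi+(z-T^-)\nabla\chi .
\]
By Eq.~\eqref{big}, $(z-T^-)^2\le\mathcal E(r)$.
Using Eq.~\eqref{poin} for $r<m\le Kr$, and then Eq.~\eqref{hole}, we obtain
\[
\|\nabla g^z\|_{B_{2Kr}}^2\le C\Bigl[\varepsilon^2\mathcal E(r)+K^2\bigl(\mathcal E(2Kr)-\mathcal E(r)\bigr)+\frac{\mathcal E(r)}{\ln K}\Bigr]
\le C\Bigl(\varepsilon^2+\frac1{\ln K}\Bigr)\|\nabla v\|^2,
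\]
with $C$ independent of $K$.
Now expand
\[
2[\mathcal H(g)-\mathcal H(g^z)]=\langle v,Q_0v\rangle+2\langle v,Q_0g^z\rangle+2\langle v,Q'g\rangle-\langle v,Q'v\rangle .
\]
The first term is at least $c\|\nabla v\|^2$.
Since $a_\rho$ has range $\rho\le r$, the second is at most $C\|\nabla v\|\,\|\nabla g^z\|_{B_{2Kr}}$ in absolute value.
Fix $K$ so large that this is at most half of the first term for all large $\nu$.
The last two terms are $o(\|\nabla v\|^2)$, by (ii), Eq.~\eqref{rem}, and $\sqrt N\,\nu^{-1/80}=o(\lambda)$.
Thus
\begin{equation}\label{gain}
e^{-\mathcal H(g)}\le e^{-c\lambda^2}e^{-\mathcal H(g^z)}\qquad(z_-\le z\le z_+).
\end{equation}

\emph{5. Flattening sweeps out the interval $[T^-,T^+]$.}
By (i) and Eq.~\eqref{steep}, the corner heights of $f$ are within $C\sqrt N$ of $T^\pm$, and $\varepsilon\sqrt N\to0$.

For $z=z_-$, all corners of $f$ therefore have $g^z\le T^-$.
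Also $g^z\le\max(g,z_-)$ everywhere, so every step outside $f$ of height at most $T^-$ keeps this property.
Hence $T(g^{z_-})\le T^-$, whichever state $f$ has.

For $z=z_+$, all corners of $f$ have $g^z>T^+$.
Moreover, $g\le g^z$ at every site where $g^z<T^++\lambda$.
A crossing of height below $T^+$ for $g^z$ would thus avoid $f$, and would have height below $T^+$ for $g$.
This is impossible, so $T(g^{z_+})\ge T^+$.

Since $T$ is piecewise linear in the heights, for almost every $g$
\begin{equation}\label{sweep}
T^+-T^-\le\int_{z_-}^{z_+}\langle\chi,\nabla T(g^z)\rangle\,dz .
\end{equation}
Here $\nabla T$ is the gradient with respect to the heights, almost everywhere the indicator of a single site.

\emph{6. Summation.}
By (iii) and Eq.~\eqref{steep}, $|z|\le2e^{\sqrt\nu}$ in Eq.~\eqref{sweep}.
For fixed $f$, $r$, and $z$, the map $g\mapsto g^z$ is an affine bijection with Jacobian
\[
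\prod_y(1-\chi(y))\ge\varepsilon^{|B_*|}\ge e^{-C\sqrt\nu\ln\nu}.
\]
Integrate Eq.~\eqref{sweep} over the event that $f$ is regular, $T^-<T^+$, and the selected radius is $r$.
Apply Eq.~\eqref{gain}, change variables, and drop the restriction to this event.
The resulting contribution to Eq.~\eqref{goal} is at most
\[
e^{-c\lambda^2+C\sqrt\nu\ln\nu}\;\E\langle\chi_{f,r},\nabla T\rangle .
\]
For each $r$, $\sum_f\langle\chi_{f,r},\nabla T\rangle\le|B_*|\le C\sqrt\nu$, and there are $O(\ln\nu)$ radii.
Since $\lambda^2\ge\nu^{0.98}$, the total tends to zero, uniformly in the states of the faces.
This proves Eq.~\eqref{goal}, and with it Lemma~\ref{l3}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Knecht} C. L. Knecht, W. Trump, D. ben-Avraham, and R. M. Ziff, Phys. Rev. Lett. \textbf{108}, 045703 (2012).
\bibitem{Baek} S. K. Baek and B. J. Kim, Phys. Rev. E \textbf{85}, 032103 (2012).
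\bibitem{Schrenk} K. J. Schrenk, N. A. M. Ara\'ujo, R. M. Ziff, and H. J. Herrmann, \emph{Retention capacity of correlated surfaces}, arXiv:1403.2082.
\bibitem{Kondev} J. Kondev and C. L. Henley, Phys. Rev. Lett. \textbf{74}, 4580 (1995).
\bibitem{Olami} Z. Olami and R. Zeitak, Phys. Rev. Lett. \textbf{76}, 247 (1996).
\bibitem{Cao} X. Cao and R. Santachiara, \emph{Level set percolation in two-dimensional Gaussian free field}, arXiv:2012.09570.
\bibitem{Lupu} T. Lupu and W. Werner, Probab. Theory Relat. Fields \textbf{171}, 775 (2018).
\bibitem{Ding} J. Ding and M. Wirth, \emph{Percolation for level-sets of Gaussian free fields on metric graphs}, arXiv:1807.11117.
\bibitem{Bi} Y. Bi, Y. Gao, and X. Li, \emph{One-arm probabilities for the two-dimensional metric-graph and discrete Gaussian free field}, arXiv:2603.25400.
\bibitem{Prakash} S. Prakash, S. Havlin, M. Schwartz, and H. E. Stanley, Phys. Rev. A \textbf{46}, R1724 (1992).
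\bibitem{Schrenk13} K. J. Schrenk \emph{et al.}, \emph{Percolation with long-range correlated disorder}, arXiv:1309.2994.
\bibitem{Chatterjee} S. Chatterjee, \emph{Superconcentration and Related Topics} (Springer, 2014).
\bibitem{MRV} S. Muirhead, A. Rivera, and H. Vanneuville, with an appendix by L. K\"ohler-Schindler, \emph{The phase transition for planar Gaussian percolation models without FKG}, arXiv:2010.11770.
\bibitem{KST} L. K\"ohler-Schindler and V. Tassion, \emph{Crossing probabilities for planar percolation}, Duke Math. J. \textbf{172}, 809 (2023); arXiv:2011.04618.
\bibitem{Muirhead} S. Muirhead, \emph{A sprinkled decoupling inequality for Gaussian processes and applications}, arXiv:2302.06309.
\bibitem{Adler} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry} (Springer, 2007).
\bibitem{Pitt} L. D. Pitt, Ann. Probab. \textbf{10}, 496 (1982).
\bibitem{AG} M. Aizenman and G. Grimmett, J. Stat. Phys. \textbf{63}, 817 (1991).
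\bibitem{Widman} K.-O. Widman, Manuscripta Math. \textbf{5}, 299 (1971).
\end{thebibliography}
\end{document}
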